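\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmx}{Theorem \ref{Tk}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{claimx}{Claim}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\newcommand{\tree}{2^{<\omega}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Lz}{\mathcal{L}_0}
\newcommand{\dpt}{\operatorname{dp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Comb}{\operatorname{Comb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{SOP$_2$, ATP, and the depth of a tree property}
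\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider all properties of theories which are given by a homogeneous pattern of consistency and inconsistency on the binary tree. SOP$_1$, SOP$_2$, the comb tree property and the antichain tree property (ATP) are examples. To each such property we attach a combinatorial invariant in $\omega\cup\{\infty\}$, its depth.

We prove that every one of these properties implies SOP$_2$, and we determine exactly which are equivalent to SOP$_2$. A property implies TP$_2$ if and only if its depth is positive, and it implies ATP if and only if its depth is infinite.

For each $k\ge 1$ we construct an $\omega$-categorical theory which has precisely the properties of depth less than $k$. So no property implies one of greater depth, and the NATP theories are divided by an infinite strict hierarchy of tree properties.
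\end{abstract}

\maketitle

\section{Introduction}

A tree property prescribes which sets of instances of a formula, indexed by the nodes of a tree, are consistent and which are not. Different prescriptions often define the same class of theories. Chernikov and Ramsey \cite{CR} showed that weak $k$-TP$_1$ is equivalent to TP$_1$. Ahn and Kim \cite{AK} showed that the incomparable pair in the definition of SOP$_2$ may be replaced by an antichain of any fixed shape. Mutchnik \cite{Mut} proved that SOP$_1$ implies SOP$_2$, and Chernikov \cite{Che} proved that SOP$_2$ implies SOP$_3$. These two theorems answer questions of D\v{z}amonja and Shelah \cite{DS}.

Other prescriptions give new classes. Ahn and Kim \cite{AK} found the antichain tree property (ATP), which implies both SOP$_1$ and TP$_2$. The comb tree property \cite{Mut,Han} and the bizarre tree property \cite{KrR2} followed. General frameworks for such patterns are studied in \cite{DM,Kim}.

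We ask where an \emph{arbitrary} pattern on the binary tree lies relative to SOP$_2$, TP$_2$ and ATP. By a tree property we mean a pair $P=(\C,\I)$. Here $\C$ lists the shapes of the finite sets required to be consistent and has members of arbitrarily large size, and $\I$ lists the shapes required to be inconsistent (Definition \ref{def tp}). The depth $\dpt(P)$ is $0$ if $\C$ does not contain long combs, is $1$ if $\C$ contains long combs but not long combs of long combs, and so on (Definition \ref{def depth}). We say that $P$ implies $Q$ if every complete theory having $P$ has $Q$.

\begin{thm}\label{main}
Let $P$ and $Q$ be tree properties.
\begin{enumerate}
\item $P$ implies SOP$_2$.
\item $P$ implies TP$_2$ if and only if $\dpt(P)\ge 1$.
\item $P$ implies ATP if and only if $\dpt(P)=\infty$.
\item If $P$ implies $Q$, then $\dpt(Q)\le\dpt(P)$.
\item $P$ is equivalent to SOP$_2$ if and only if $\dpt(P)=0$ and $P$ is flat.
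\end{enumerate}
\end{thm}

Flatness means that the members of $\I$ can be told from those of $\C$ by looking at pairs of nodes (Definition \ref{def flat}). Thus SOP$_2$ is the weakest of all tree properties, and ATP is the weakest of those of infinite depth. By (4), no collapse like that of SOP$_1$ and SOP$_2$ can occur between two different depths.

The paper is organized as follows.

In Section 2, we define tree properties and their depth.

In Section 3, we prove (1). The proof uses the theory of Kim-independence and Mutchnik's theorem.

In Section 4, we obtain TP$_2$ from positive depth and ATP from infinite depth. In both cases a conjunction of the original formula is a witness.

In Section 5, we construct theories $T_k$, consisting of $k$ generic trees joined by generic functions, and prove the main theorem on non-implications.

\begin{thmx}
Let $1\le k<\omega$. The theory $T_k$ has a tree property $P$ if and only if $\dpt(P)<k$.
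\end{thmx}

\noindent This completes (2), (3) and (4). It also gives natural weakenings ATP$_r$ of ATP such that every arrow in
\[
{\rm ATP}\Rightarrow\cdots\Rightarrow{\rm ATP}_3\Rightarrow{\rm ATP}_2\Rightarrow{\rm ATP}_1\Rightarrow{\rm SOP}_2
\]
is strict. NATP was proposed as a common extension of NTP$_2$ and NSOP$_1$ \cite{AKL,AKLL}, and Theorem \ref{Tk} supports this view: every tree property which occurs in some NATP theory already occurs in an expansion of a NIP theory by generic functions.

In Section 6, we prove (5), using Chernikov's theorem.

The classification has limits. It does not decide all implications between tree properties, and it does not cover patterns which refer to the levels of the tree. Two larger problems remain untouched. One is whether the characterization of SOP$_2$ by $\lhd^*$-maximality, known under GCH \cite{DS,MS}, holds in ZFC. The other is whether the real-valued SOP$_r$ hierarchy \cite{Mut2} differs from the integer-valued one.

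\medskip

We fix some notation. Concatenation of strings is written by juxtaposition, $d^i$ is the string of $i$ many $d$'s, and $\sigma X=\{\sigma\eta:\eta\in X\}$. The set of binary strings of length $n$ is $2^n$. We write $\eta\unlhd\nu$ if $\eta$ is an initial segment of $\nu$, and $\eta\lhd\nu$ if it is a proper one. The longest common initial segment is $\eta\wedge\nu$. For $d<2$, we write $\eta\lhd_d\nu$ if $\eta d\unlhd\nu$. The closure of $X$ under $\wedge$ is $\cl(X)$. When $\varphi(x,y)$ and $\la a_\eta\ra$ are understood, we call a set $X$ of nodes \emph{consistent} if $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent. Theories are complete.

\section{Tree properties and their depth}

\begin{defn}
Let $\Lz=\{\wedge,\lhd_0,\lhd_1\}$. A \emph{binary tree} is an $\Lz$-structure whose finitely generated substructures embed in $\tree$. Two finite tuples of nodes are \emph{similar}, written $\bar\eta\sim\bar\nu$, if they have the same quantifier-free $\Lz$-type. Two finite sets are similar if they have similar enumerations. A family $\la a_\eta\ra$ indexed by a binary tree is \emph{indiscernible} if $\bar\eta\sim\bar\nu$ implies $a_{\bar\eta}\equiv a_{\bar\nu}$.
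\end{defn}

This is the $\alpha$-indiscernibility of \cite{AK}. The next remark is immediate from the definition, and we will often use it silently.

\begin{rmk}\label{subst}
We have $\bar\eta\sim\sigma\bar\eta$ for every string $\sigma$. Suppose that $\sigma_1,\dots,\sigma_n$ are pairwise incomparable, that no entry of $\bar\xi$ extends any $\sigma_i$, and that $\bar\eta_i\sim\bar\nu_i$ are tuples of nodes extending $\sigma_i$. Then $\bar\xi\bar\eta_1\cdots\bar\eta_n\sim\bar\xi\bar\nu_1\cdots\bar\nu_n$.
\end{rmk}

\begin{defn}\label{def tp}
A \emph{tree property} is a pair $P=(\C,\I)$ of families of finite subsets of $\tree$, each closed under similarity, such that
\begin{enumerate}
\item[(i)] $\C$ is closed under subsets and has members of arbitrarily large size,
\item[(ii)] $\I$ is nonempty and disjoint from $\C$, and its members have bounded size.
\end{enumerate}
We say $\varphi(x,y)$ \emph{has $P$} if there is $\la a_\eta\ra_{\eta\in\tree}$ for which all members of $\C$ are consistent and all members of $\I$ are inconsistent. A theory has $P$ if some formula does.
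\end{defn}

\begin{ex}
\begin{enumerate}
\item For SOP$_2$, $\C$ consists of the chains and $\I$ of the incomparable pairs.
\item For ATP, $\C$ consists of the antichains and $\I$ of the comparable pairs.
\item For SOP$_1$, $\C$ consists of the $\lhd_1$-chains and $\I$ of the pairs $\eta\lhd_0\nu$. Indeed, if $\la a_\eta\ra$ witnesses SOP$_1$ in the usual sense, then $b_\eta=a_{\eta1}$ witnesses $(\C,\I)$. Conversely, given such $\la b_\eta\ra$, define $u(\emptyset)=1$, $u(\rho1)=u(\rho)1$ and $u(\rho0)=u(\rho)01$. Then $a_\emptyset=b_\emptyset$, $a_{\rho1}=b_{u(\rho)}$, $a_{\rho0}=b_{u(\rho)0}$ witness SOP$_1$.
\end{enumerate}
\end{ex}

\begin{fact}\cite[Proposition 2.3]{KK}\label{modeling}
For every $\la a_\eta\ra_{\eta\in\tree}$ there is an indiscernible $\la b_\eta\ra_{\eta\in\tree}$ such that, for each finite set $\Delta$ of formulas and each $\bar\eta$, some $\bar\nu\sim\bar\eta$ satisfies $b_{\bar\eta}\equiv_\Delta a_{\bar\nu}$.
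\end{fact}

By Fact \ref{modeling} and compactness, a witness of a tree property may be taken to be indiscernible in any given expansion of the theory, and indexed by any given binary tree.

\begin{defn}\label{def depth}
For $d<2$ and $i<\omega$, let $\tau^d_i$ be the string $d^i$ followed by $1-d$. For $\bar d=(d_1,\dots,d_r)\in2^r$ and $n\ge1$, put
\[
\Comb(\bar d,n)=\{\tau^{d_1}_{i_1}\cdots\tau^{d_r}_{i_r}:i_1,\dots,i_r<n\}.
\]
For $r=0$ this is a singleton. The \emph{depth} $\dpt(P)\in\omega\cup\{\infty\}$ of $P=(\C,\I)$ is the supremum of those $r$ for which there is $\bar d\in2^r$ with $\Comb(\bar d,n)\in\C$ for all $n$.
\end{defn}

So SOP$_1$ and SOP$_2$ have depth $0$, the comb tree property has depth $1$, and ATP has depth $\infty$.

\begin{lemma}\label{basic}
Let $P=(\C,\I)$ be a tree property.
\begin{enumerate}
\item[(i)] $\dpt(P)\ge1$ if and only if $\C$ contains arbitrarily large antichains.
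\item[(ii)] $\dpt(P)=\infty$ if and only if $\C$ contains all finite antichains.
\item[(iii)] If $\dpt(P)=0$, then there is $d<2$ with $\{d^i:i<n\}\in\C$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combs are antichains. Conversely, if an antichain $X$ has more than $2^{2n}$ elements, then some branch of $\cl(X)$ passes through $2n$ branching nodes. At $n$ of these it takes the same direction $d$. Choosing an element of $X$ on the other side of each gives a copy of $\Comb(d,n)$. One value of $d$ occurs for arbitrarily large $n$.

(ii) For $\bar d\in2^r$ we have $\Comb(\bar d,2)\sim2^r$, and every finite antichain is similar to a subset of some $2^r$.

(iii) By (i) and Ramsey's theorem, $\C$ contains arbitrarily long chains. Now apply the pigeonhole principle to the directions.
\end{proof}

We also need the following form of the Horton--Strahler number.

\begin{defn}\label{def rank}
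The \emph{rank} $\rk(X)$ of a finite set of nodes is the largest $r$ such that $X$ has a subset similar to $2^r$. We put $\rk(\emptyset)=-1$. For $r\ge1$, ATP$_r$ is the tree property in which $\C$ consists of the antichains of rank at most $r$ and $\I$ of the comparable pairs.
\end{defn}

By induction on $r$, the set $\Comb(\bar d,n)$ has rank $r$ whenever $\bar d\in2^r$ and $n\ge2$. Hence $\dpt({\rm ATP}_r)=r$.

\section{Every tree property implies SOP$_2$}

We recall what we need about Kim-independence.

\begin{fact}\label{kim}
Let $T$ be NSOP$_1$ and $M\models T$.
\begin{enumerate}
\item[(i)] \cite{KRS} If $\la M_i\ra_{i<|T|^+}$ is a continuous increasing chain of models of size $|T|$ and $a$ is a finite tuple, then $a$ is Kim-independent from $\bigcup_iM_i$ over some $M_i$.
\item[(ii)] \cite{KR2} Let $\la a_i\ra_{i<\omega}$ be $M$-indiscernible, with each $a_i$ Kim-independent from $a_{<i}$ over $M$. If $\{\varphi(x,a_i):i<\omega\}$ is consistent, then $\varphi(x,a_0)$ does not Kim-divide over $M$.
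\item[(iii)] \cite{KR1} Let $a_0,\dots,a_n$ have the same type over $M$, with each $a_i$ Kim-independent from $a_{<i}$ over $M$. If $\varphi(x,a_0)$ does not Kim-divide over $M$, then $\{\varphi(x,a_i):i\le n\}$ is consistent.
\end{enumerate}
\end{fact}

Item (iii) is obtained from extension and symmetry by applying the independence theorem $n$ times.

\begin{thm}\label{sop2}
Every tree property implies SOP$_2$.
\end{thm}

\begin{proof}
Suppose $\varphi(x,y)$ has $P=(\C,\I)$ in $T$. SOP$_1$ implies SOP$_2$ by \cite{Mut}, so we assume that $T$ is NSOP$_1$ and derive a contradiction.

Let $\kappa=|T|^+$. Expand $T$ by Skolem functions and by $|T|$ distinct constants. Take a witness $\la a_\eta\ra_{\eta\in2^{\le\kappa}}$ which is indiscernible in the expansion. Fix $\rho\in2^\kappa$ taking both values cofinally often. For $j<\kappa$, let $\rho_j$ be the restriction of $\rho$ to $j$, and let $\rho'_j$ be $\rho_j$ followed by $1-\rho(j)$. For $i\le\kappa$, put
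\[
N_i=\{\rho_j:j<i\}\cup\{\rho'_j\nu:j<i,\ \nu\in\tree\},
\]
and let $M_i$ be the Skolem hull of $\{a_\eta:\eta\in N_i\}$. By Fact \ref{kim}(i), there is $i<\kappa$ such that $a_\rho$ is Kim-independent from $M_\kappa$ over $M=M_i$ in $T$. Let $U=\{\eta:\rho_i\unlhd\eta\}$. Since $U\cap N_i=\emptyset$, the family $\la a_\eta\ra_{\eta\in U}$ is indiscernible over $M$ by Remark \ref{subst}.

\begin{claimx}
If $X\subseteq U$ is finite and $\eta$ is $\unlhd$-maximal in $X$, then $a_\eta$ is Kim-independent from $\{a_\nu:\nu\in X\setminus\{\eta\}\}$ over $M$.
\end{claimx}

\begin{proof}
Let $w_1\lhd\cdots\lhd w_l$ be the nodes of $\cl(X)$ strictly below $\eta$, with $w_t\lhd_{d_t}\eta$. Choose $i\le j_1<\cdots<j_l<\kappa$ with $\rho(j_t)=d_t$. Send $\eta$ to $\rho$ and $w_t$ to $\rho_{j_t}$. Embed the part of $\cl(X)$ lying in direction $1-d_t$ from $w_t$ into $\rho'_{j_t}\tree$. This defines an $\Lz$-embedding of $\cl(X)$ into $U$ which sends $\eta$ to $\rho$ and $X\setminus\{\eta\}$ into $N_\kappa$. The claim follows by indiscernibility over $M$.
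\end{proof}

By Lemma \ref{basic}, there is $d<2$ such that one of the sequences $\la\rho_id^n\ra_{n<\omega}$ and $\la\rho_i\tau^d_n\ra_{n<\omega}$ is consistent. The corresponding sequence of parameters is $M$-indiscernible, and the claim applies to each of its terms. So by Fact \ref{kim}(ii), $\varphi(x,a_\eta)$ does not Kim-divide over $M$ for $\eta\in U$.

Now let $X\subseteq U$ be similar to a member of $\I$, and list $X$ in order of nondecreasing length. By the claim and Fact \ref{kim}(iii), $X$ is consistent. This is a contradiction.
\end{proof}

\section{TP$_2$ and the antichain tree property}

Recall that $\psi(x,y)$ has TP$_2$ if there is an array $\la b_{i,j}\ra_{i,j<\omega}$ such that $\{\psi(x,b_{i,j}):j<\omega\}$ is $2$-inconsistent for each $i$, and $\{\psi(x,b_{i,h(i)}):i<\omega\}$ is consistent for each $h:\omega\to\omega$. Both results of this section come from one operation on finite sets.

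\begin{defn}
Let $X\subseteq\tree$ be finite and nonempty, and suppose that no element of $X$ extends $\sigma$. Then we call $X\cup\sigma X$ a \emph{graft} of $X$.
\end{defn}

\begin{lemma}\label{graft}
Let $\G$ be a family of finite subsets of $\tree$ which contains a singleton and is closed under similarity, subsets and grafts. Then $\G$ contains every finite subset of $\tree$.
\end{lemma}

\begin{proof}
Suppose $Y=2^{\le n}\in\G$. Grafting $1Y$ at $\sigma=0$ and passing to a subset, we get $\{01\}\cup1Y\in\G$, and hence $\{0\}\cup1Y\in\G$. Grafting this set at $00$, we get $\{0\}\cup001Y\in\G$, and hence $\{\emptyset\}\cup0Y\in\G$. Grafting this set at $1$, we get $\{\emptyset\}\cup0Y\cup10Y\in\G$. The last set is similar to $2^{\le n+1}$.
\end{proof}

\begin{prop}\label{tp2}
If $\varphi(x,y)$ has a tree property of positive depth, then some conjunction $\bigwedge_{i<N}\varphi(x,y_i)$ has TP$_2$.
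\end{prop}

\begin{proof}
Take an indiscernible witness $\la a_\eta\ra_{\eta\in\tree}$. Choose $d$ such that every $\Comb(d,n)$ is consistent, and write $\tau_i=\tau^d_i$. Let $\G$ be the family of finite $X$ such that $\bigcup_{l<n}\tau_lX$ is consistent for all $n$. It contains the singletons and is closed under similarity and subsets. It contains no inconsistent set. So by Lemma \ref{graft} there are $X\in\G$, a graft $X\cup\sigma X$ and $n<\omega$ such that $\bigcup_{l<n}\tau_l(X\cup\sigma X)$ is inconsistent. Put
\[
X_{i,j}=\bigcup_{l<n}\tau_{ni+l}\,\sigma^jX.
\]
For $j<j'$, the set $X_{i,j}\cup X_{i,j'}$ is similar to $\bigcup_{l<n}\tau_l(X\cup\sigma X)$, so it is inconsistent. For $h:\omega\to\omega$ and $p<\omega$, the set $\bigcup_{i<p}X_{i,h(i)}$ is similar to $\bigcup_{l<np}\tau_lX$, so it is consistent. Thus the formulas $\bigwedge_{\eta\in X_{i,j}}\varphi(x,a_\eta)$ witness TP$_2$.
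\end{proof}

\begin{prop}\label{atp}
If $\varphi(x,y)$ has a tree property of infinite depth, then some conjunction $\bigwedge_{i<N}\varphi(x,y_i)$ has ATP.
\end{prop}

\begin{proof}
Take an indiscernible witness. Let $\G$ be the family of finite $X$ such that $\bigcup_{\nu\in A}\nu X$ is consistent for every finite antichain $A$. It contains the singletons by Lemma \ref{basic}(ii). As before, there are $X\in\G$, a graft $X\cup\sigma X$ and a finite antichain $A$ such that $\bigcup_{\nu\in A}\nu(X\cup\sigma X)$ is inconsistent. Define $g(\emptyset)=\emptyset$ and $g(\eta d)=g(\eta)\sigma d$, and put
\[
X_\eta=\bigcup_{\nu\in A}\nu\,g(\eta)X.
\]
If $\eta\lhd\xi$, then $g(\eta)\sigma\unlhd g(\xi)$. So $X_\eta\cup X_\xi$ is similar to $\bigcup_{\nu\in A}\nu(X\cup\sigma X)$ and is inconsistent. If $B$ is a finite antichain, then so is $\{\nu\,g(\eta):\nu\in A,\ \eta\in B\}$, and hence $\bigcup_{\eta\in B}X_\eta$ is consistent. Thus the formulas $\bigwedge_{\xi\in X_\eta}\varphi(x,a_\xi)$ witness ATP.
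\end{proof}

We obtain the counterpart for ATP of the theorem of Ahn and Kim on antichains of arbitrary shape. The version in which all chains of length $k$ are inconsistent is proved in \cite{AKL}.

\begin{cor}
Let $Y\subseteq\tree$ be a finite set which is not an antichain. Then $T$ has ATP if and only if there are $\varphi$ and $\la a_\eta\ra_{\eta\in\tree}$ for which all antichains are consistent and all sets similar to $Y$ are inconsistent.
\end{cor}

\section{Examples of each depth}

Fix $1\le k<\omega$. Consider the finite structures with sorts $S_1,\dots,S_k$, each of which is a binary tree, and with arbitrary functions $f_j:S_j\times S_j\to S_{j+1}$ for $1\le j<k$. They form a uniformly locally finite class.

This class has strong amalgamation. To amalgamate two binary trees over a common subtree, interleave their new nodes along each edge of the subtree and below its root. Wherever both trees grow in a direction not used by the subtree, join the two new parts by a new meet. Then extend the functions arbitrarily.

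\begin{defn}
$T_k$ is the theory of the Fra\"iss\'e limit of this class.
\end{defn}

So $T_k$ is $\omega$-categorical and eliminates quantifiers, and each of its sorts is a model of $T_1$. In $T_1$, algebraic closure is meet closure. The number of $1$-types over a set of $n$ nodes is $O(n)$, so $T_1$ is NIP.

\begin{thm}\label{Tk}
Let $1\le k<\omega$. The theory $T_k$ has a tree property $P$ if and only if $\dpt(P)<k$.
\end{thm}

The two directions are Propositions \ref{realize} and \ref{omit}.

For the first, let $M$ be the countable model of $T_1$, and identify each sort of the countable model of $T_k$ with $M$. By genericity, every finite partial function from $M$ to $M$ is a restriction of $f_j(s,\cdot)$ for some $s$.

Let $1\le l\le k$. Let $\varphi(x,y_{k-l+1},\dots,y_k)$ be a formula in the last $l$ sorts, where $y_j$ is a single variable of sort $S_j$ and $x$ is a tuple of variables of sort $S_{k-l+1}$. We put
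\[
\varphi(c,M)=\{\eta\in M:\ \models\varphi(c,\eta,\dots,\eta)\},
\]
and we call the collection of all sets $\varphi(c,M)$ \emph{$l$-definable}. We call $\{\emptyset\}$ $0$-definable. A finite union of $l$-definable collections is $l$-definable, since equalities among extra variables can select one of finitely many formulas.

Fix $m,n\ge1$. The \emph{profile} $\pi(X)$ of a finite set of nodes is the set of similarity classes of its subsets of size at most $m$. There are finitely many profiles. We say $X$ is \emph{$l$-thin} if it has no subset similar to $\Comb(\bar d,n)$ with $\bar d\in2^l$. Only the empty set is $0$-thin.

\begin{lemma}\label{capture}
For all $0\le l\le k$, all $r\ge-1$ and every profile $\pi$, there is an $l$-definable collection $\Ss(l,r,\pi)$ such that
\begin{enumerate}
\item[(a)] $\pi(Y)\subseteq\pi$ whenever $Y$ is a finite subset of a member of the collection,
\item[(b)] every finite $l$-thin $X\subseteq M$ with $\rk(X)\le r$ and $\pi(X)=\pi$ is contained in a member of the collection.
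\end{enumerate}
For $l=1$, the defining formula can be chosen so that each $\eta\in\varphi(c,M)$ satisfies $\eta\unlhd c_i$ for some entry $c_i$ of $c$.
\end{lemma}

\begin{proof}
We use induction on $l$, and for fixed $l$ induction on $r$. If $l=0$ or $r=-1$, take $\{\emptyset\}$. Otherwise let $X$ be a nonempty set as in (b). We first describe $X$ by a bounded amount of data along one branch.

Let $w_1$ be the least node of $\cl(X)$. If $w_i$ is not maximal in $\cl(X)$, choose $d_i<2$ so that $\{\eta\in X:w_i\lhd_{d_i}\eta\}$ has the largest possible rank, and let $w_{i+1}$ be the meet of this set. The process stops at a maximal node $w_N$, and we put $d_N=0$. Let
\[
X_i=\{\eta\in X:w_i\lhd_{1-d_i}\eta\}.
\]
Then $\rk(X_i)<\rk(X)$ by the choice of $d_i$. Let $\varepsilon_i=1$ if $w_i\in X$, and $\varepsilon_i=0$ otherwise. Call $\lambda_i=(\varepsilon_i,d_i,\pi(X_i))$ the \emph{letter} at $i$. The alphabet of all possible letters is finite.

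For a word $v$, let ${\rm Sub}(v)$ be the set of its subsequences of length at most $m$, as in \cite{Sim}. Call $i$ \emph{special} if ${\rm Sub}(\lambda_1\cdots\lambda_i)\ne{\rm Sub}(\lambda_1\cdots\lambda_{i-1})$, or if $X_i$ is not $(l-1)$-thin. The number of indices of the first kind is bounded independently of $X$. There are fewer than $2^ln$ indices of the second kind. Otherwise $n$ of them would have the same direction $d_i$ and would contain copies of the same $\Comb(\bar d,n)$ with $\bar d\in2^{l-1}$, and $X$ would not be $l$-thin.

Let $1=i_1<\cdots<i_p$ be the special indices. Let $\Sigma_t$ be the set of letters occurring strictly between $i_t$ and $i_{t+1}$, where $i_{p+1}=N+1$. The \emph{scheme} of $X$ is the expression
\[
\lambda_{i_1}\Sigma_1^*\,\lambda_{i_2}\Sigma_2^*\cdots\lambda_{i_p}\Sigma_p^*,
\]
where $\Sigma_t^*$ stands for an arbitrary word over $\Sigma_t$. Only finitely many schemes arise. Note that ${\rm Sub}(v\lambda)$ depends only on ${\rm Sub}(v)$ and $\lambda$, and that the letters of $\Sigma_t$ do not change the value reached at $i_t$. Hence
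\begin{equation}\label{sub}
{\rm Sub}(v)={\rm Sub}(\lambda_1\cdots\lambda_N)\quad\text{for every word $v$ matching the scheme.}
\end{equation}

Now we define a collection for this scheme. Its parameters are nodes $u_1,\dots,u_p,z$ and tuples $c_1,\dots,c_p,\bar s$, all of sort $S_{k-l+1}$. The set they define is empty unless $u_1\lhd\cdots\lhd u_p\lhd z$. In that case put $u_{p+1}=z$. To each node $w$ with $u_1\unlhd w\lhd z$ we assign a letter $\lambda(w)=(\varepsilon,d,\pi')$ and a set $S(w)$ as follows.
\begin{itemize}
\item If $w=u_t$, then $\lambda(w)=\lambda_{i_t}$, and $S(w)$ is the member of $\Ss(l,r-1,\pi')$ defined by $c_t$.
\item If $w$ is not one of the $u_t$ and $l\ge2$, we use the tuple $(f_{k-l+1}(s,w))_{s\in\bar s}$. The equalities among its first few entries code $\lambda(w)$, under a fixed surjection onto the alphabet. Its remaining entries define a member $S(w)$ of $\Ss(l-1,r,\pi')$.
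\item If $w$ is not one of the $u_t$ and $l=1$, then $\lambda(w)=(1,d,\pi(\emptyset))$, where $w\lhd_dz$, and $S(w)=\emptyset$.
\end{itemize}
Call such a node $w$ \emph{active} if $w\lhd_dz$ for the direction $d$ in $\lambda(w)$, and if $\lambda(w)\in\Sigma_t$ in the case $u_t\lhd w\lhd u_{t+1}$. The set defined by the parameters consists of those $\eta$ for which $w=\eta\wedge z$ is active and
\[
\text{either $\eta=w$ and $\varepsilon=1$,\quad or $\eta\ne w$ and $\eta\in S(w)$.}
\]
This collection is $l$-definable. For $l=1$ it has the additional property in the statement, by induction.

One of its members contains $X$. Take $u_t=w_{i_t}$ and any $z$ with $w_N\lhd_0z$. By induction, choose $c_t$ so that $X_{i_t}\subseteq S(u_t)$. If $l\ge2$, use induction and the genericity of $f_{k-l+1}$ to choose $\bar s$ with $\lambda(w_i)=\lambda_i$ and $X_i\subseteq S(w_i)$ for each nonspecial $i$. If $l=1$, then a nonspecial $i$ has $X_i=\emptyset$. So $w_i\in X$, and $\lambda(w_i)=\lambda_i$ holds already.

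To check (a), let $Y$ be a subset of size at most $m$ of any member. Let $v_1\lhd\cdots\lhd v_q$ list the nodes $\eta\wedge z$ for $\eta\in Y$. The word $\lambda(v_1)\cdots\lambda(v_q)$ is a subsequence of a word matching the scheme. By \eqref{sub}, it equals $\lambda_{j_1}\cdots\lambda_{j_q}$ for some $j_1<\cdots<j_q$. The set $\{\eta\in Y:\eta\wedge z=v_t\ne\eta\}$ is contained in $S(v_t)$, so by induction it is similar to a subset of $X_{j_t}$. Also, $v_t\in Y$ implies $w_{j_t}\in X$. Sending each $v_t$ to $w_{j_t}$, we see that $Y$ is similar to a subset of $X$.

Let $\Ss(l,r,\pi)$ be the union of $\{\emptyset\}$ and the collections for the finitely many schemes.
\end{proof}

\begin{prop}\label{realize}
If $\dpt(P)<k$, then $T_k$ has $P$.
\end{prop}

\begin{proof}
Let $P=(\C,\I)$, and let $m$ bound the sizes of the members of $\I$. Choose $n$ so that all members of $\C$ are $k$-thin. By Lemma \ref{basic}(ii), their ranks are bounded by some $r$. Let $\varphi$ define the union of the collections $\Ss(k,r,\pi(X))$ for $X\in\C$. Then
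\begin{equation}\label{cover}
\parbox{0.85\textwidth}{each subset of $M$ similar to a member of $\C$ is contained in some $\varphi(c,M)$, and each subset of size at most $m$ of any $\varphi(c,M)$ is similar to a member of $\C$.}
\end{equation}
Embed $\tree$ in $M$ and put $a_\eta=(\eta,\dots,\eta)$. This witnesses $P$.
\end{proof}

For the other direction, we show that a realization of an iterated comb can influence only one further sort at each level of the comb. The use of NIP on cones is related to the analysis of indiscernible trees in \cite{KRSi}. The final amalgamation follows the argument of Kruckman and Ramsey \cite{KrR1} for generic functions in NSOP$_1$ theories.

\begin{prop}\label{omit}
If $\dpt(P)\ge k$, then $T_k$ does not have $P$.
\end{prop}

\begin{proof}
Suppose $\varphi(x,y)$ has $P=(\C,\I)$ in a monster model $\mathbb M$ of $T_k$. Fix $\bar d\in2^k$ with $\Comb(\bar d,n)\in\C$ for all $n$. Let $\mathbf T$ be an $\aleph_2$-saturated and strongly $\omega$-homogeneous model of $T_1$, and let $\la a_\eta\ra_{\eta\in\mathbf T}$ be an indiscernible witness.

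A \emph{cone} is a set of the form $\{\eta\in\mathbf T:w\lhd_d\eta\}$. Every cone $U$ is an elementary substructure of $\mathbf T$. So any finite tuple can be moved into $U$ by an element of $G={\rm Aut}(\mathbf T)$ which fixes a given finite subset of $U$ pointwise.

Let $N$ be the substructure of $\mathbb M$ generated by all $a_\eta$, and let $N_U$ be the one generated by those with $\eta\in U$. By indiscernibility, $G$ acts on $N$ by automorphisms. Let $A_\eta$ be the set of elements of $N$ fixed by the stabilizer $G_\eta$, and let $A^j_\eta$ be its part of sort $S_j$. Then $A_\eta$ is a substructure containing $a_\eta$. It is countable, since an element $t(a_{\bar\xi})$ of $A_\eta$ is determined by the term $t$ and the type of $\bar\xi$ over $\eta$. If $\eta\in U$, then $A_\eta\subseteq N_U$, because $\bar\xi$ can be moved into $U$ by $G_\eta$. For $e\in A_\eta$ and $\nu\in\mathbf T$, put $e^\nu=ge$, where $g\eta=\nu$. This does not depend on $g$, and $e\mapsto e^\nu$ is an isomorphism from $A_\eta$ to $A_\nu$ sending $a_\eta$ to $a_\nu$.

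We choose cones $U_s$ for $s\in\omega_1^{\le k}$, starting from an arbitrary $U_\emptyset$. Given $U_s$ with $s$ of length $j-1$, choose a $\lhd_{d_j}$-chain $\la w_i\ra_{i<\omega_1}$ in $U_s$, and put $U_{si}=\{\eta:w_i\lhd_{1-d_j}\eta\}$. Choose $\xi_s\in U_s$ for each $s$ of length $k$. Every finite set of these nodes is similar to a subset of some $\Comb(\bar d,n)$. So there is $b$ satisfying all the formulas $\varphi(x,a_{\xi_s})$.

Let $L$ be a set of elements of sort $S_j$. We say a cone $U$ is \emph{homogeneous over $L$} if, for all similar tuples $\bar\eta,\bar\nu$ in $U$ and every tuple $\bar t$ of terms of sort $S_j$, the tuples $\bar t(a_{\bar\eta})$ and $\bar t(a_{\bar\nu})$ have the same $\Lz$-type over $L$.

\begin{claim1}
If $L$ is countable and $s$ has length less than $k$, then some $U_{si}$ is homogeneous over $L$.
\end{claim1}

\begin{proof}
Fix a similarity type, a tuple $\bar t$, and an $\Lz$-formula $\chi$ over $L$. Suppose that for infinitely many $i$, the statement $\chi(\bar t(a_{\bar\eta}))$ takes both truth values as $\bar\eta$ ranges over the tuples of this type in $U_{si}$. Choose tuples in an increasing sequence of these cones so that the truth values alternate. The resulting sequence of tuples $\bar t(a_{\bar\eta})$ is indiscernible, which contradicts NIP for $T_1$. So each of the countably many triples excludes only finitely many $i<\omega_1$.
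\end{proof}

\begin{claim2}
Let $U$ be homogeneous over a meet-closed set $L$ of sort $S_j$. For $\eta\in U$, put $E_\eta=\cl(L\cup A^j_\eta)$, and let $K=\bigcap_{\eta\in U}E_\eta$. Then for distinct $\eta,\nu\in U$,
\begin{enumerate}
\item[(i)] $E_\eta\cap E_\nu=K$,
\item[(ii)] there is an $\Lz$-isomorphism $E_\eta\to E_\nu$ which fixes $K$ pointwise and sends each $e\in A^j_\eta$ to $e^\nu$,
\item[(iii)] $E_\eta\cap N_U=A^j_\eta$.
\end{enumerate}
\end{claim2}

\begin{proof}
Every element of $E_\eta$ has the form $c\wedge e$ with $c\in L$ and $e\in A^j_\eta$, where one of the two factors may be absent. We first note:
\begin{enumerate}
\item[($*$)] if $\bar\eta\sim\bar\nu$ are in $U$ and $e_i\in A^j_{\eta_i}$, then $(e_i)_i$ and $(e_i^{\nu_i})_i$ have the same $\Lz$-type over $L$.
\end{enumerate}
Indeed, write the $e_i$ as terms in $a_{\bar\xi}$ with $\bar\xi$ in $U$. Choose $\bar\xi'$ in $U$ with $\bar\eta\bar\xi\sim\bar\nu\bar\xi'$, and apply homogeneity.

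(i) Suppose $z=c\wedge e=c'\wedge e'$ with $e\in A^j_\eta$ and $e'\in A^j_\nu$, and assume $z\notin L$. By symmetry we may assume that $\nu$ is not below $\eta$. Then for each $\xi\in U$ there is $\eta'\in U$ with $(\eta',\nu)\sim(\eta,\nu)\sim(\eta',\xi)$. By ($*$),
\[
z=c'\wedge e'=c\wedge e^{\eta'}=c'\wedge(e')^\xi.
\]
So $z\in E_\xi$ for all $\xi\in U$.

(ii) By ($*$), the map $c\wedge e\mapsto c\wedge e^\nu$ is an isomorphism over $L$. The proof of (i) shows that each $z\in K\setminus L$ can be written as $c'\wedge(e')^\xi$ with the same $c'$ and $e'$ for all $\xi\in U$. So the isomorphism fixes $z$.

(iii) Suppose $z=c\wedge e\in N_U$. Write $z$ and $e$ as terms in $a_{\bar\xi}$, with $\bar\xi$ in $U$. Given $g\in G_\eta$, choose $h\in G_\eta$ moving both $\bar\xi$ and $g\bar\xi$ into $U$. Both $h$ and $hg$ fix $e$. So homogeneity gives $hz=c\wedge e=hgz$, and hence $gz=z$. Thus $z\in A_\eta$.
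\end{proof}

We now choose $i_1,\dots,i_k<\omega_1$ and countable sets $K^1,\dots,K^k$, one sort at a time. Let $L^j$ be the meet closure of the entries of $b$ of sort $S_j$, together with $f_{j-1}(K^{j-1}\times K^{j-1})$ if $j>1$. By Claim 1, choose $i_j$ so that $U_{i_1\cdots i_j}$ is homogeneous over $L^j$. Let $K^j$ and $E^j_\eta$ be the sets given by Claim 2 for this cone.

Put $U=U_{i_1\cdots i_k}$ and $\xi=\xi_{i_1\cdots i_k}$. Let $K=\bigcup_jK^j$, and let $E_\eta=\bigcup_jE^j_\eta$ for $\eta\in U$. Then $K$ is a substructure containing $b$. The conclusions of Claim 2 hold on $U$ in all sorts at once.

Choose $Y\subseteq U$ similar to a member of $\I$. Let $D$ be the substructure generated by $\bigcup_{\eta\in Y}A_\eta$, so that $D\subseteq N_U$. Let $B$ be the substructure generated by $K\cup A_\xi$. For $\eta\in Y$, extend the isomorphism $E_\xi\to E_\eta$ of Claim 2(ii) to a map $\iota_\eta:B\to\mathbb M$ which is an $\Lz$-embedding in each sort. Algebraic closure in $T_1$ is meet closure. So we can make the sets $\iota_\eta(B\setminus E_\xi)$ pairwise disjoint, and disjoint from $D$ and from all $E_\nu$ with $\nu\in Y$. By Claim 2,
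\[
\iota_\eta(B)\cap\iota_\nu(B)=K\quad(\eta\ne\nu),\qquad\iota_\eta(B)\cap D=A_\eta.
\]

Transport the functions $f_j$ from $B$ to $\iota_\eta(B)$. The transported functions agree with the original ones on $K$ and on $A_\eta$. By the two equalities above, they are therefore compatible with each other and with the functions of $D$. Extend them all to the meet closure of $D\cup\bigcup_{\eta\in Y}\iota_\eta(B)$, adding nodes to any empty sort.

The resulting structure extends $D$, and its finitely generated substructures belong to our Fra\"iss\'e class. So it embeds in $\mathbb M$ over $D$. Let $b'$ be the image of $b$. By quantifier elimination, $b'a_\eta\equiv ba_\xi$ for every $\eta\in Y$. So $b'$ satisfies $\{\varphi(x,a_\eta):\eta\in Y\}$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)--(4)]
Item (1) is Theorem \ref{sop2}. If $\dpt(P)=r$ is finite, then $T_{r+1}$ has $P$ and has no tree property of greater depth. This proves (4). Since ATP has infinite depth, (3) follows from (4) and Proposition \ref{atp}. Finally, $T_1$ is NIP and hence NTP$_2$, so (2) follows from Propositions \ref{tp2} and \ref{realize}.
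\end{proof}

\begin{cor}
For each $r\ge1$, the theory $T_{r+1}$ is NATP and has ATP$_r$, but does not have ATP$_{r+1}$. A tree property holds in some NATP theory if and only if it holds in some $T_k$.
\end{cor}

\section{Tree properties equivalent to SOP$_2$}

\begin{defn}\label{def flat}
Tuples $\bar\eta$ and $\bar\nu$ are \emph{pairwise similar} if $(\eta_i,\eta_j)\sim(\nu_i,\nu_j)$ for all $i,j$. Finite sets are pairwise similar if they have pairwise similar enumerations. A tree property $(\C,\I)$ is \emph{flat} if no member of $\I$ is pairwise similar to a member of $\C$.
\end{defn}

The antichains $\{00,01,1\}$ and $\{0,10,11\}$ are pairwise similar but not similar. For meet-closed tuples this cannot happen.

\begin{rmk}\label{closed}
If $\bar\eta$ is meet-closed and pairwise similar to $\bar\nu$, then $\bar\eta\sim\bar\nu$. This is because the meet of two incomparable nodes is the unique node from which they lie in different directions.
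\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $P=(\C,\I)$. Suppose first that $P$ is equivalent to SOP$_2$. Then the theory of dense linear orders has $P$. This theory is NTP$_2$, so $\dpt(P)=0$ by Proposition \ref{tp2}. Its types are determined by their restrictions to pairs of variables. So in an indiscernible witness, pairwise similar tuples of nodes carry parameters of the same type. Hence $P$ is flat.

Conversely, suppose that $P$ is flat and $\dpt(P)=0$. By Theorem \ref{sop2}, it is enough to show that every theory $T$ having SOP$_2$ has $P$. By \cite{Che}, $T$ has SOP$_3$. So there are a formula $R(u,v)$ and an indiscernible sequence $\la p_q\ra_{q\in\mathbb Q}$ such that $R(p_q,p_{q'})$ holds for $q<q'$, and $R(u_0,u_1)\wedge R(u_1,u_2)\wedge R(u_2,u_0)$ is inconsistent. Replacing $R(u,v)$ by $R(u,v)\wedge\neg R(v,u)$, we may assume that $R$ is asymmetric.

Let $M$ be the countable model of $T_1$. Take $m$ and $\varphi$ as in Proposition \ref{realize} with $k=1$. Thus \eqref{cover} holds, and each element of $\varphi(c,M)$ lies weakly below an entry of $c$.

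We code each $\eta\in M$ by a triple of rationals $l_\eta<o_\eta<r_\eta$, using distinct numbers throughout. We require the following.
\begin{itemize}
\item If $\eta\lhd_0\nu$, then the triple of $\nu$ lies in $(l_\eta,o_\eta)$.
\item If $\eta\lhd_1\nu$, then the triple of $\nu$ lies in $(o_\eta,r_\eta)$.
\end{itemize}
Such a coding exists by compactness, since it exists for finite trees and every countable linear order embeds in $\mathbb Q$. The order type of the triples of two nodes determines their similarity type, and conversely. Moreover, suppose that in a finite set of triples any two are arranged like the triples of two nodes. Then the whole set is order-isomorphic to the set of triples of some nodes of $M$, by induction on its size.

Given $c$, let $t_1<\cdots<t_h$ list the rationals which code the nodes of $\cl(c)$. Let $\theta_c(x_1,\dots,x_h;y_1,y_2,y_3)$ say that, for some $\eta\in\varphi(c,M)$, the variables $y_1,y_2,y_3$ are related to $x_1,\dots,x_h$ as $l_\eta,o_\eta,r_\eta$ are related to $t_1,\dots,t_h$. Here $<$ is read as $R$, and equality as equality. This is a finite disjunction which depends only on the type of $c$. Put $b_\eta=(p_{l_\eta},p_{o_\eta},p_{r_\eta})$. Clearly $(p_{t_1},\dots,p_{t_h})$ satisfies $\theta_c(x;b_\eta)$ for all $\eta\in\varphi(c,M)$.

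\begin{claimx}
If $Y\subseteq M$ has size at most $m$ and $\{\theta_c(x;b_\eta):\eta\in Y\}$ is consistent, then $Y$ is pairwise similar to a member of $\C$.
\end{claimx}

\begin{proof}
Let $(e_1,\dots,e_h)$ be a realization, and let $F$ be the set of rationals which code the nodes of $Y$. For $q\in F$ and $j\le h$, exactly one of $R(p_q,e_j)$, $p_q=e_j$, $R(e_j,p_q)$ holds. These relations assign to $q$ a position relative to $t_1<\cdots<t_h$.

Suppose $q<q'$ are in $F$. Then it is impossible that $q$ is placed at or after some $t_j$ while $q'$ is placed at or before it. For this would give an $R$-triangle $e_j,p_q,p_{q'}$, or would contradict the asymmetry of $R$. So the assigned positions merge $F$ and $\{t_1,\dots,t_h\}$ into a single linear order, with some points identified.

In this order, any two of the triples coming from $\cl(c)$ and $Y$ are arranged like the triples of two nodes. So they are order-isomorphic to the triples of some nodes of $M$. Let $C'$ and $Y'$ be the sets of nodes corresponding to $\cl(c)$ and $Y$, and let $c'$ be the tuple in $C'$ corresponding to $c$. Then $Y'$ is pairwise similar to $Y$.

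For each $\eta'\in Y'$ there is $\eta\in\varphi(c,M)$ such that $(C',\eta')$ is pairwise similar to $(\cl(c),\eta)$. The set $\cl(c)\cup\{\eta\}$ is meet-closed, since $\eta$ lies weakly below an entry of $c$. By Remark \ref{closed} and quantifier elimination, $\eta'\in\varphi(c',M)$. So $Y'\subseteq\varphi(c',M)$, and $Y'$ is similar to a member of $\C$ by \eqref{cover}.
\end{proof}

There are only finitely many formulas $\theta_c$. Combine them into one formula $\theta$, using equalities among extra variables of $x$ to select one of them, and embed $\tree$ in $M$. For $\theta$ and $\la b_\eta\ra_{\eta\in\tree}$, the members of $\C$ are consistent by \eqref{cover}. The members of $\I$ are inconsistent by the claim and flatness. So $T$ has $P$.
\end{proof}

We close with two remarks.

\begin{rmk}
There are properties of depth $0$ which are not flat. Let $\C$ consist of the sets which contain no antichain of size $4$ and no copy of $\{0,10,11\}$, and let $\I$ consist of the copies of $\{0,10,11\}$. This property holds in the NIP theory $T_1$ and fails in dense linear orders. So it is strictly stronger than SOP$_2$ and does not imply TP$_2$.
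\end{rmk}

\begin{rmk}
By Theorem \ref{main}, depth is not a complete invariant even at depth $0$. We do not have a complete description of the implications between tree properties of a fixed depth.
\end{rmk}

\end{document}
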